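\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rcl}{R^{cl}}
\newcommand{\tocl}{\to_{cl}}
\newcommand{\ntocl}{\nrightarrow_{cl}}
\newcommand{\Tr}{\mathcal T}
\newcommand{\kE}{\mathsf E}
\newcommand{\kB}{\mathsf B}
\newcommand{\kM}{\mathsf M}
\newcommand{\kA}{\mathsf A}

\begin{document}

\title{Closed Ramsey numbers of $\omega^n$, $\omega^2+1$ and $\omega^\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mermelstein proved that $\Rcl(\omega^2,3)=\omega^6$. We show that
$\Rcl(\omega^n,k)=\omega^{e(n,k)}$ with $e(n,k)$ finite for all $n\ge2$ and
$k\ge3$. We prove $e(2,k)\le(4^{k-1}+2)/3$, which is Mermelstein's value when
$k=3$, and we show that $e(n,k)=4^{(k-2)n+O(\log n)}$ for each fixed $k$. We
also obtain the exact values $\Rcl(\omega^2+1,3)=\omega^9+1$,
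$\Rcl(\omega^\omega,k)=\omega^\omega$ and
$\Rcl(\omega^\omega+1,k)=\omega^{\omega\cdot(k-1)}+1$. In particular
$\omega^\omega$ is a topological partition ordinal. This answers a question of
Caicedo and Hilton.
\end{abstract}

\maketitle

\section{Introduction}

A set of ordinals is a \emph{closed copy} of $\alpha$ if it has order type
$\alpha$ and is closed in its supremum. For finite $k$, write
$\beta\tocl(\alpha,k)^2$ if every $K_k$-free graph on $\beta$ has an independent
closed copy of $\alpha$. The least such $\beta$ is the \emph{closed Ramsey
number} $\Rcl(\alpha,k)$. Asking only for a homeomorphic copy gives the relation
$\to_{top}$. The two relations agree for infinite $\alpha$ of the form
$\omega^\gamma$ or $\omega^\gamma+1$ \cite[Section 2]{CH}, so the three theorems
below hold for both.

\subsection*{Previous results}
To our knowledge, the best known results for the ordinals considered here are
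the following. Let $n\ge2$ and $k\ge3$.
\begin{itemize}
\item Caicedo and Hilton \cite{CH} proved
\begin{align*}
\Rcl(\omega^2,k)&\le\omega^\omega, &
\Rcl(\omega^2+1,k)&\le\omega^{\omega\cdot(k-2)}+1,\\
\Rcl(\omega^n+1,k)&\le\omega^{\omega^{k-2}\cdot n}+1, &
\Rcl(\omega^\omega,k)&\le\omega^{\omega^{k-1}}.
\end{align*}
Their pigeonhole bound gives $\Rcl(\omega^n,k)\ge\omega^{(n-1)(k-1)+1}$.
\item Mermelstein \cite{Mer} proved $\Rcl(\omega^2,3)=\omega^6$ and
$\Rcl(\omega^n,3)\ge\omega^{5n-4}$.
\item Duman, G\"on\"ul, Kaya, Saxena and Tamer \cite{DGKST} proved
$\Rcl(\omega^n,3)>\omega^{R(n,3)-1}$, where the finite Ramsey number $R(n,3)$
has order $n^2/\log n$.
\end{itemize}
These results give $\Rcl(\omega^n,k)<\omega^\omega$ only for $(n,k)=(2,3)$.
Caicedo and Hilton \cite[Question 11.2]{CH} also asked whether some countable
$\alpha>\omega$ is a \emph{topological partition ordinal}, that is, satisfies
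$\alpha\to_{top}(\alpha,3)^2$. This is recorded as open in \cite{DGKST}.

\subsection*{New results}
Let $C_m=\frac1{m+1}\binom{2m}{m}$ be the $m$th Catalan number.

\begin{theorem}\label{thm:powers}
For all integers $n\ge2$ and $k\ge3$ there is an integer $e(n,k)$ such that
$\Rcl(\omega^n,k)=\omega^{e(n,k)}$. Moreover:
\begin{enumerate}
\item[(a)] $\displaystyle \frac{2^{k-1}}{k^2}<e(2,k)\le\frac{4^{k-1}+2}{3}$.
\item[(b)] $\displaystyle
\left\lfloor\frac{C_{n-2}}{2n^2(k-2)^2}\right\rfloor^{k-2}<e(n,k)
<(2n+2)^{2k-2}\,4^{(k-2)n}$.
\item[(c)] $\log e(n,k)=\Theta(nk)$, with absolute implied constants.
\end{enumerate}
\end{theorem}

Hence $\Rcl(\alpha,k)<\omega^\omega$ for every $\alpha<\omega^\omega$ and every
finite $k$. The upper bound in (a) is Mermelstein's sharp bound $\omega^6$ when
$k=3$, and it gives $\Rcl(\omega^2,4)\le\omega^{22}$. For fixed $k$, part (b)
determines the exponent up to a polynomial factor:
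\[
e(n,k)=4^{(k-2)n+O_k(\log n)}.
\]
For $k=3$ this raises the lower bound on the exponent from order $n^2/\log n$ to
order $4^n/n^{7/2}$. We do not determine $e(n,k)$ exactly in any new case, and
for small parameters the earlier lower bounds are better than ours. The next two
theorems do give exact values.

\begin{theorem}\label{thm:nine}
$\Rcl(\omega^2+1,3)=\omega^9+1$.
\end{theorem}

\begin{theorem}\label{thm:chang}
For every finite $k\ge2$,
\[
\Rcl(\omega^\omega,k)=\omega^\omega
\qquad\text{and}\qquad
\Rcl(\omega^\omega+1,k)=\omega^{\omega\cdot(k-1)}+1 .
\]
In particular, $\omega^\omega$ is a topological partition ordinal.
\end{theorem}

The first equality strengthens the classical relation
$\omega^\omega\to(\omega^\omega,k)^2$, due to Chang \cite{Chang} for $k=3$ and
to Milner in general (see \cite{Larson}).

\subsection*{Methods and credit}
We code ordinals by increasing sequences and use Ramsey's theorem to make
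adjacency depend only on how two sequences interleave. This is a standard method
for classical ordinal Ramsey numbers, going back to Specker \cite{Specker} and to
Haddad and Sabbagh (see the references in \cite{CH}). To capture the topology we
use sequences of different lengths; related representations appear in
\cite{CH,Mer,Pina}. The clique doubling in Lemma~\ref{lem:subst}(b) is in the
spirit of Erd\H os and Milner \cite{EM}. Our lower bounds develop Mermelstein's
idea \cite{Mer} of using different edge rules for different pairs of
Cantor--Bendixson levels. The proof of Theorem~\ref{thm:chang} adapts Larson's
proof \cite{Larson} of the Chang--Milner theorem, with
Proposition~\ref{prop:upper} as the main new input.

\section{Trees and closed copies}

For $N\ge1$, let $\Tr_N$ be the set of strictly increasing sequences
$s=(s_1,\dots,s_{|s|})$ of natural numbers with $0\le|s|\le N$. Its elements are
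\emph{nodes}, and the numbers $0,\dots,N$ are \emph{levels}. Juxtaposition
denotes concatenation, and $s\sqsubset t$ means that $s$ is a proper initial
segment of $t$. A \emph{block} is a nonempty finite increasing sequence. For
blocks or sets, $S<T$ means that every entry of $S$ is below every entry of $T$.

Give $\Tr_N$ the Kleene--Brouwer order: $s\prec t$ if $t\sqsubset s$, or if
$s_i<t_i$ at the first position where they differ. Let $[s]$ consist of $s$ and
its extensions. If $|s|<N$, then $[s]$ consists of the consecutive intervals
$[sv]$, in increasing order of the new entry $v$, followed by $s$. By induction,
$[s]$ is a clopen interval. It is a single point if $|s|=N$, and has order type
$\omega^{N-|s|}+1$ otherwise. We identify $\Tr_N$ with $\omega^N+1$.

Let $L=\{\ell_0<\dots<\ell_n\}$ be a set of levels. An \emph{$L$-system} is a
family of nodes $x_\nu$, indexed by all sequences $\nu$ of natural numbers of
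length at most $n$, such that $|x_\nu|=\ell_{|\nu|}$ and, for $|\nu|<n$,
\[
x_{\nu i}=x_\nu B_{\nu i}\quad(i<\omega),\qquad
\min B_{\nu0}<\min B_{\nu1}<\cdots .
\]
Its \emph{depth} is $n$, its \emph{root} is $x_\emptyset$, and its \emph{body} is
the set of its other nodes.

\begin{lemma}\label{lem:systems}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] A system of depth $n$ is a closed copy of $\omega^n+1$, and its body
is a closed copy of $\omega^n$.
\item[(b)] Every closed copy of $\omega^n+1$ in $\Tr_N$ contains a system of
depth $n$. Every closed copy of $\omega^n$ contains the body of such a system.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subsystems rooted at the nodes $x_{(i)}$ are single points if $n=1$, and
by induction are closed copies of $\omega^{n-1}+1$ otherwise. They lie in
intervals $[x_\emptyset v_i]$ with $v_0<v_1<\cdots$, and these intervals converge
to $x_\emptyset$ from below.

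(b) Let $X\subseteq\Tr_N$. We show by induction on $m$ that each point $x$ of the
Cantor--Bendixson derivative $X^{(m)}$ is the root of a system of depth $m$ in
$X$. This is trivial for $m=0$. If $x\in X^{(m+1)}$, then $X^{(m)}$ meets $[xv]$
for infinitely many $v$. For each such $v$, take a system of depth $m$ in $X$
with root in $[xv]$. Infinitely many of these systems have the same set of
levels, and together with $x$ they form a system of depth $m+1$.

Now apply this to the maximum of a closed copy of $\omega^n+1$. For a closed copy
of $\omega^n$, first adjoin its supremum.
\end{proof}

A \emph{pattern} is a tuple $P=(g,i,j,w)$ with $0\le g\le i\le j$ and $g<j$,
where $w$ is a shuffle of the two lists of symbols $S_{g+1},\dots,S_i$ and
$T_{g+1},\dots,T_j$. The first list is empty if $i=g$. For $j\le n$, a
\emph{realization} of $P$ over $L=\{\ell_0<\dots<\ell_n\}$ is a pair of nodes
\[
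s=RS_{g+1}\cdots S_i,\qquad t=RT_{g+1}\cdots T_j,
\]
where $|R|=\ell_g$, each block with subscript $h$ has length $\ell_h-\ell_{h-1}$,
and the blocks, listed in the order $w$, increase under $<$. Thus $|s|=\ell_i$
and $|t|=\ell_j$.

\begin{lemma}\label{lem:patterns}
Let $L=\{\ell_0<\dots<\ell_n\}$.
\begin{enumerate}
\item[(a)] Every $L$-system contains a realization over $L$ of every pattern with
$j\le n$. The realization lies in the body if and only if $i\ge1$.
\item[(b)] There is an $L$-system in which every pair of distinct nodes $s,t$
with $|s|\le|t|$ realizes some pattern over $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start both $s$ and $t$ at a node $x_\nu$ with $|\nu|=g$. Read $w$ from left
to right. At each symbol, extend the corresponding node by one step in the
system, using a block above all entries used so far. This is possible because
the minima of the available blocks are unbounded.

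(b) List the indices in order type $\omega$, with $\nu$ before $\nu0$ and $\nu i$
before $\nu(i+1)$. Choose the root and then the blocks in this order, each above
all earlier entries. A pair $x_\nu,x_\mu$ then realizes a pattern in which $g$ is
the length of the longest common initial segment of $\nu$ and $\mu$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $n,N\ge1$.
\begin{enumerate}
\item[(a)] If $\omega^N+1\ntocl(\omega^n,k)^2$, then
$\Rcl(\omega^n,k)\ge\omega^{N+1}$.
\item[(b)] If $\omega^N+1\ntocl(\omega^n+1,k)^2$, then
$\Rcl(\omega^n+1,k)\ge\omega^{N+1}+1$.
\item[(c)] If $\omega^N+1\tocl(\omega^n,k)^2$, then
$\Rcl(\omega^n,k)\le\omega^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\omega^{N+1}$ into $\omega$ consecutive clopen intervals of type
$\omega^N+1$. Put a copy of the given counterexample on each, with no other
edges. A bounded closed copy of $\omega^n$ has a final segment of type $\omega^n$
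in one interval. A closed copy of $\omega^n+1$ has a final segment of type
$\omega^n+1$ in the interval containing its maximum. This proves (a) and (b).
For (c), extend a graph on $\omega^N$ by a top vertex with no neighbours. A copy
of $\omega^n$ has no maximum, so it omits that vertex.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Two ordered pairs of nodes have the same \emph{type} if an increasing bijection
between their sets of entries carries one pair to the other. A graph on $\Tr_N$
is \emph{canonical} if adjacency depends only on type.

There are finitely many types. If a type has $m$ distinct entries, then each
$m$-element set supports exactly one pair of that type. So, for any graph on
$\Tr_N$, Ramsey's theorem gives an infinite $H\subseteq\omega$ such that
adjacency among the nodes with entries in $H$ depends only on type. These nodes
form a $\{0,\dots,N\}$-system, and hence a closed copy of $\Tr_N$. It therefore
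suffices to prove upper bounds for canonical graphs.

In this section we fix a canonical $K_k$-free graph on $\Tr_N$. We extend it, by
type, to increasing sequences of rationals. Every finite configuration of such
sequences is order-isomorphic to one in $\Tr_N$, so we may use rational entries
when constructing cliques.

Call a set of levels $L$ \emph{free} if no realization of a pattern over $L$ is
an edge. Call it \emph{weakly free} if this holds for the patterns with $i\ge1$.
By Lemmas~\ref{lem:systems}(a) and \ref{lem:patterns}(b), a free set of size
$n+1$ yields an independent closed copy of $\omega^n+1$. Likewise, a weakly free
set of size $n+1$ yields an independent closed copy of $\omega^n$.

For a nonempty set of levels $A$ and $c\le\min A$, let $\kappa(c,A)$ be the
largest size of a clique whose nodes have lengths in $A$ and share an initial
segment of length $c$. Write $\kappa(c,b)$ for $\kappa(c,\{b\})$. The function
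$\kappa$ takes values in $\{1,\dots,k-1\}$. It is nonincreasing in $c$ and
nondecreasing in $A$. If $\kappa(c,A)=1$, then every nonempty subset of $A$ is
free.

Given levels $\ell_0<\dots<\ell_{j-1}$, say that a pattern $(g,i,j,w)$
\emph{forbids} a level $b>\ell_{j-1}$ if its realizations over
$\{\ell_0,\dots,\ell_{j-1},b\}$ are edges. (They all have the same type.)

\begin{lemma}\label{lem:subst}
Fix $\ell_0<\dots<\ell_{j-1}$, and let $F$ be a nonempty set of levels forbidden
by $P=(g,i,j,w)$.
\begin{enumerate}
\item[(a)] If $i<j$, then
$\kappa(\ell_g,F\cup\{\ell_i\})\ge\kappa(\ell_{j-1},F)+1$.
\item[(b)] If $i=j$, then $\kappa(\ell_g,b)\ge2\kappa(\ell_{j-1},b)$ for every
$b\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a realization $(s,t)$ of $P$ with $|t|\in F$, and write $t=t'T_j$. Let
$I$ be an open interval of rationals containing $T_j$ and no other entry of $s$
or $t$. Take a clique $\{\rho U:U\in\mathcal U\}$ witnessing
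$\kappa(\ell_{j-1},F)$, where $|\rho|=\ell_{j-1}$. Let $f$ be an increasing map
from the set of all entries of the blocks in $\mathcal U$ into $I$.

The nodes $t'f(U)$ form a clique, since the types of pairs are unchanged. Each
pair $(s,t'f(U))$ realizes $P$ with last level $|\rho U|\in F$, so it is an edge.
Adding $s$ therefore enlarges the clique. All its nodes extend the common initial
segment of $s$ and $t$, which has length $\ell_g$.

(b) Take a realization $s=s'S_j$, $t=t't''$ with $t''=T_j$ and $|s|=|t|=b$.
Perform the same substitution in disjoint intervals around $S_j$ and $T_j$, using
a clique witnessing $\kappa(\ell_{j-1},b)$. This gives two disjoint cliques.
Every pair with one node from each realizes $P$, and so is an edge.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $n\ge1$, $k\ge2$ and $N+1=(2n+2)^{2k-2}4^{(k-2)n}$. Then
$\omega^N+1\tocl(\omega^n+1,k)^2$.
\end{proposition}

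\begin{proof}
Put $Q=4^n$. For fixed $j\le n$, the number of patterns $(g,i,j,w)$ with $i<j$ is
\[
\sum_{m=1}^{j}\sum_{p=0}^{m-1}\binom{m+p}{p}
=\sum_{m=1}^{j}\binom{2m}{m-1}\le\frac12\sum_{m=1}^{j}4^m<Q .
\]
For $r\ge1$ and $h\ge0$, put $\Phi(r,h)=(2n+2)^{r+h}Q^{r-1}$.

\smallskip\noindent\emph{Claim.} Let $A$ be a nonempty set of levels with no free
subset of size $n+1$. Suppose that $\kappa(\min A,A)\le r$. Suppose also that,
for each $b\in A$, the function $c\mapsto\kappa(c,b)$ takes at most $h$ values on
$\{c\in A:c<b\}$. Then $|A|<\Phi(r,h)$.

\smallskip
We use induction on $r+h$. If $r=1$, then $|A|\le n$. If $h=0$, then $|A|=1$. So
let $r\ge2$ and $h\ge1$, and put
\[
M=\Phi(r,h-1)=Q\,\Phi(r-1,h).
\]
Suppose $|A|\ge\Phi(r,h)=(n+1)\cdot2M$. Choose subsets $A_0<\dots<A_n$ of $A$,
each of size $2M$, and any $\ell_0\in A_0$. Given $\ell_0,\dots,\ell_{j-1}$ in
$A_0,\dots,A_{j-1}$, where $1\le j\le n$, we count the forbidden levels in $A_j$.

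Let $U$ be the set of $b\in A_j$ forbidden by some pattern with $i=j$. For
$b\in U$, Lemma~\ref{lem:subst}(b) gives $\kappa(\ell_0,b)>\kappa(\ell_{j-1},b)$.
By monotonicity, $\kappa(\cdot,b)$ does not take the value $\kappa(\ell_0,b)$ on
$\{c\in U:c<b\}$. Thus $U$, if nonempty, satisfies the hypotheses with $(r,h-1)$.
Hence $|U|<M$.

Let $F$ be the set of $b\in A_j$ forbidden by one given pattern with $i<j$. If
$F$ is nonempty, then Lemma~\ref{lem:subst}(a) gives
$\kappa(\min F,F)\le\kappa(\ell_{j-1},F)\le r-1$. Hence $|F|<\Phi(r-1,h)=M/Q$.

In total, fewer than $2M$ levels of $A_j$ are forbidden. Choose $\ell_j\in A_j$
that is not forbidden. The resulting set $\{\ell_0,\dots,\ell_n\}$ is free. This
contradiction proves the claim.

Now take $A=\{0,\dots,N\}$ and $r=h=k-1$. Since $|A|=\Phi(k-1,k-1)$, the claim
shows that there is a free set of size $n+1$.
\end{proof}

For $n\ge2$ and $k\ge3$, we can now define $e(n,k)$ as the least $N\ge1$ with
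$\omega^N+1\tocl(\omega^n,k)^2$. Clearly $e(n,k)\ge n$. By Lemma~\ref{lem:glue},
$\Rcl(\omega^n,k)=\omega^{e(n,k)}$. This proves the first assertion of
Theorem~\ref{thm:powers} and the upper bound in (b).

\section{The ordinals $\omega^2$ and $\omega^2+1$}

In a canonical $K_k$-free graph, \emph{patterns with $i=j\le2$ never give edges}.
If $g=j-1$, this follows from Lemma~\ref{lem:subst}(b). Otherwise $g=0$ and
$j=2$. Up to exchanging $s$ and $t$, the shuffle is then $S_1S_2T_1T_2$,
$S_1T_1S_2T_2$ or $S_1T_1T_2S_2$. Take $k$ nodes $RU_vV_v$, $1\le v\le k$, with
the blocks arranged respectively as
\[
U_1V_1U_2V_2\cdots U_kV_k,\qquad U_1\cdots U_kV_1\cdots V_k,\qquad
U_1\cdots U_kV_k\cdots V_1 .
\]
Every pair of these nodes realizes the pattern, so the pattern cannot give edges.

For nodes with $|s|<|t|$, say that $(s,t)$ has \emph{kind} $\kE$ (extension) if
$s\sqsubset t$. If $s=RS$ and $t=RT'T''$ for blocks $S,T',T''$ with $|S|=|T'|$,
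say that $(s,t)$ has kind
\[
\kB\ \text{ if }S<T',\qquad \kM\ \text{ if }T'<S<T'',\qquad
\kA\ \text{ if }T''<S
\]
(before, middle, after). A pair has at most one kind.

Over a triple of levels $\{c<a<b\}$ there are six patterns with $i<j$. Two have
$i=0$. They give the pairs of kind $\kE$ with lengths $(c,a)$ and $(c,b)$. The
other four have $i=1$ and $j=2$. They give pairs with lengths $(a,b)$, either of
kind $\kE$, or of kind $\kB$, $\kM$ or $\kA$ with $|R|=c$.

\begin{proof}[Proof of Theorem~\ref{thm:powers}(a)]
\emph{Upper bound.} Put $f_r=(4^{r-1}+2)/3$, so that $f_1=1$ and
$f_{r+1}=4f_r-2$. Let $N=f_k$. Suppose that a canonical $K_k$-free graph on
$\Tr_N$ has no weakly free triple. We show by induction on $r$ that
\[
c<\min A\ \text{ and }\ |A|\ge f_r\quad\Longrightarrow\quad\kappa(c,A)\ge r .
\]
The case $r=1$ is trivial. Let $|A|\ge f_{r+1}$ and $a=\min A$, and take
$(\ell_0,\ell_1)=(c,a)$. Each $b\in A\setminus\{a\}$ is forbidden by one of the
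four patterns with $i=1$ and $j=2$. Since $|A|-1>4(f_r-1)$, one pattern forbids a
set $F\subseteq A\setminus\{a\}$ of size $f_r$. By induction $\kappa(a,F)\ge r$.
Lemma~\ref{lem:subst}(a) now gives $\kappa(c,A)\ge r+1$.

Taking $c=0$ and $A=\{1,\dots,N\}$ produces a $K_k$, a contradiction.

\emph{Lower bound.} Let $N=\lfloor2^{k-1}/k^2\rfloor$. We must show $e(2,k)>N$,
and may assume $N\ge2$. For $1\le a<b\le N$, choose
$\chi(a,b)\in\{\kE,\kB,\kM,\kA\}$ uniformly and independently. Join nodes
$s,t\in\Tr_N$ with $1\le|s|<|t|$ if $(s,t)$ has kind $\chi(|s|,|t|)$. By
Lemmas~\ref{lem:systems}(b) and \ref{lem:patterns}(a), every closed copy of
$\omega^2$ contains an edge.

The nodes of a clique have distinct lengths and distinct maxima. Order them in
three ways: by $\prec$, lexicographically (initial segments first), and by their
maxima. For an edge with $|s|<|t|$, the node $s$ comes first in the first order
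exactly for kind $\kB$. It comes first in the second order exactly for kinds
$\kE,\kB$, and in the third exactly for kinds $\kE,\kB,\kM$. So the three orders
determine all the kinds. Hence, on a given set of $k$ levels, at most $(k!)^3$
restrictions of $\chi$ admit a $K_k$. The probability that the graph contains a
$K_k$ is at most
\[
\binom Nk(k!)^3\,4^{-\binom k2}<\left(\frac{Nk^2}{2^{k-1}}\right)^k\le1 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
\emph{Upper bound.} Suppose that a canonical triangle-free graph on $\Tr_9$ has
no free triple. Let $E(c)$ be the set of levels $b>c$ such that nodes of length
$c$ are adjacent to their extensions of length $b$. If $E(c)$ is nonempty, then
$\kappa(c,E(c))=1$ by Lemma~\ref{lem:subst}(a). Hence $|E(c)|\le2$.

Let $a$ be the least positive level outside $E(0)$. At least four of the ten
levels lie outside $\{0,a\}\cup E(0)\cup E(a)$, and all of these exceed $a$. For
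each such level $b$, the triple $\{0,a,b\}$ is not free. So, with
$(\ell_0,\ell_1)=(0,a)$, the level $b$ is forbidden by one of the three patterns
of kinds $\kB,\kM,\kA$. Two such levels $b<b'$ are forbidden by the same pattern.
Lemma~\ref{lem:subst}(a) gives $\kappa(a,\{b,b'\})=1$. Since also
$b,b'\notin E(a)$, the triple $\{a,b,b'\}$ is free, a contradiction.

\emph{Lower bound.} By Lemma~\ref{lem:glue}(b), it suffices to construct a
triangle-free graph on $\Tr_8$ with no independent closed copy of $\omega^2+1$.
Let $|s|<|t|$, and let $c$ be the length of the longest common initial segment of
$s$ and $t$. Join $s$ and $t$ in the following two cases:
\begin{itemize}
\item $s\sqsubset t$ and $|t|-|s|\in\{1,4\}$;
\item $(|s|-c,|t|-c)$ occurs in the following list, and $(s,t)$ has the kind
shown.
\end{itemize}
\begin{equation}\label{eq:list}
\begin{array}{c|l}
\kB&(2,8),\ (3,6),\ (5,7)\\
\kM&(2,5),\ (3,5),\ (5,8),\ (6,8)\\
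\kA&(2,7),\ (3,8)
\end{array}
\end{equation}
The nine listed pairs are exactly the pairs $1\le p<q\le8$ such that none of
$p$, $q$, $q-p$ belongs to $\{1,4\}$. Thus, by Lemma~\ref{lem:patterns}(a), every
system of depth $2$ contains an edge. By Lemma~\ref{lem:systems}(b), so does
every closed copy of $\omega^2+1$.

It remains to exclude triangles. Adjacent nodes have different lengths, and every
edge with $0<|s|<|t|$ satisfies
\begin{equation}\label{eq:five}
\max s>\max t\iff(s,t)\text{ has kind }\kA\iff|t|-|s|=5 .
\end{equation}
Suppose there is a triangle. Delete the longest initial segment common to its
three nodes; this preserves the edges. If one node is now empty, then the other
two have lengths $1$ and $4$, and these are not adjacent. So all three nodes are
nonempty, and one of them, $z$, has a first entry different from those of the
other two. Call the other two $x$ and $y$, with $|x|<|y|$. The edges $zx$ and
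$zy$ come from \eqref{eq:list} with $c=0$.

We first note that
\begin{equation}\label{eq:excluded}
(|z|,|x|,|y|)\notin\{(2,5,7),\ (3,5,8),\ (6,3,8)\}.
\end{equation}
Indeed, in the first two cases $\max y<\max z<\max x$, and in the third
$\max x<\max z<\max y$. Each contradicts \eqref{eq:five} for the edge $xy$.

Suppose $x_1=y_1$. If $u$ is joined to $z$ by an edge from \eqref{eq:list} with
$c=0$, then the number of entries of $z$ below $u_1$ is as follows. A dash means
that there is no such edge.
\[
\begin{array}{c|cccccc}
 &|u|=2&|u|=3&|u|=5&|u|=6&|u|=7&|u|=8\\ \hline
|z|=2&-&-&0&-&0&2\\
|z|=3&-&-&0&3&-&0\\
|z|=5&2&3&-&-&5&0\\
|z|=6&-&0&-&-&-&0\\
|z|=7&7&-&0&-&-&-\\
|z|=8&0&8&5&6&-&-
\end{array}
\]
The numbers for $u=x$ and $u=y$ must agree. But the only repetitions within a row
are those excluded by \eqref{eq:excluded}.

So the three first entries are distinct, and all three edges come from
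\eqref{eq:list} with $c=0$. The set of lengths is then $\{2,5,7\}$, $\{3,5,8\}$,
$\{3,6,8\}$ or $\{2,5,8\}$. Any of the nodes can now play the role of $z$, so
\eqref{eq:excluded} excludes the first three sets. Finally, if
$(|z|,|x|,|y|)=(2,5,8)$, then \eqref{eq:list} gives $y_1<x_1<z_1<y_1$, which is
impossible.
\end{proof}

\section{Lower bounds for $\omega^n$}

An \emph{arch from $c$ to $a$}, where $0\le c<a$, is a lattice path from $(c,c)$
to $(a,a)$, with unit east and north steps, whose other vertices lie strictly
above the diagonal. For $n\ge2$ there are $C_{n-2}$ arches from $0$ to $n-1$.
Given $K=\{\ell_0<\dots<\ell_{n-1}\}$, we can \emph{stretch} such an arch by
sending each vertex $(x,y)$ to $(\ell_x,\ell_y)$ and filling in the straight
segments. This gives $C_{n-2}$ distinct arches from $\ell_0$ to $\ell_{n-1}$,
which we call the \emph{$K$-arches}.

Let $s,t$ be nodes with $a=|s|<|t|$ whose longest common initial segment has
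length $c<a$. Suppose that the numbers $s_{c+1},\dots,s_a,t_{c+1},\dots,t_a$ are
distinct. List them in increasing order. Starting at $(c,c)$, step east for each
entry of $s$ and north for each entry of $t$. Call the resulting path $\pi(s,t)$.

Say that $(s,t)$ is \emph{linked} if $\pi(s,t)$ is defined, it is an arch, and
$s_a<t_{a+1}$. The last step of an arch goes east, so a linked pair satisfies
\begin{equation}\label{eq:linked}
t_a<s_a<t_{a+1}.
\end{equation}

\begin{lemma}\label{lem:rigid}
If $|s|<|t|<|u|$ and the pairs $(s,t)$, $(s,u)$, $(t,u)$ are linked, then
$\pi(s,t)=\pi(s,u)$.
\end{lemma}

\begin{proof}
Let $a=|s|$, and let $c$ be the length of the longest common initial segment of
$t$ and $u$. By \eqref{eq:linked}, each of $t$ and $u$ has exactly $a$ entries
below $s_a$. If $c<a$, it follows that $\pi(t,u)$ passes through $(a,a)$. This is
impossible for an arch from $c$ to $|t|>a$. So $t$ and $u$ have the same first
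$a$ entries. These entries, together with $s$, determine both $\pi(s,t)$ and
$\pi(s,u)$.
\end{proof}

Given a colouring $\chi$ of pairs of integers, call $\{a_1<\dots<a_k\}$
\emph{min-homogeneous} if $\chi(a_i,a_j)$, for $i<j$, depends only on $i$.

\begin{proposition}\label{prop:lower}
Let $n\ge2$, $k\ge3$ and $N\ge1$, and let $\Gamma$ be a finite set. Suppose there
are
\begin{enumerate}
\item[(i)] a function $\varphi$ on arches that, for every $n$-element set
$K\subseteq\{0,\dots,N-1\}$, takes every value in $\Gamma$ on the $K$-arches; and
\item[(ii)] a colouring $\chi$ of the pairs from $\{1,\dots,N\}$, with colours in
$\Gamma$, that has no min-homogeneous set of size $k$.
\end{enumerate}
Then $e(n,k)>N$.
\end{proposition}

\begin{proof}
Join $s,t\in\Tr_N$ with $|s|<|t|$ if $(s,t)$ is linked and
$\varphi(\pi(s,t))=\chi(|s|,|t|)$. The nodes of a clique have distinct lengths.
By Lemma~\ref{lem:rigid}, these lengths form a min-homogeneous set. So the graph
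is $K_k$-free.

A closed copy of $\omega^n$ contains the body of an $L$-system for some
$L=\{\ell_0<\dots<\ell_n\}$. Put $K=L\setminus\{\ell_n\}$, and choose a $K$-arch
$\pi$ with $\varphi(\pi)=\chi(\ell_{n-1},\ell_n)$. In the unstretched arch, label
the east steps $S_1,\dots,S_{n-1}$ and the north steps $T_1,\dots,T_{n-1}$.
Append $T_n$ to obtain a shuffle $w$. By Lemma~\ref{lem:patterns}(a), the body
contains a realization $(s,t)$ of $(0,n-1,n,w)$. This pair is linked and
$\pi(s,t)=\pi$, so it is an edge.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:powers}(b)]
Put $d=k-2$, $C=C_{n-2}$ and $p=\lfloor C/(2n^2d^2)\rfloor$. We may assume
$p\ge1$. Let $N=p^d$, $\Gamma=\{1,\dots,d\}\times\{1,\dots,p\}$ and
$q=|\Gamma|=dp$.

For (i), give the arches inside $[0,N]^2$ independent uniform values in $\Gamma$.
The probability that (i) fails is at most $N^nq\exp(-C/q)$. This is less than
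$1$, because $p\le q\le C\le4^{n-2}$ gives
\[
\ln(N^nq)\le(nd+1)(n-2)\ln4<2n^2d\le C/q .
\]

For (ii), identify $\{1,\dots,N\}$ with $\{1,\dots,p\}^d$. For $a<b$, let
$\chi(a,b)=(m,v)$, where $m$ is the first coordinate at which $a$ and $b$ differ
and $v$ is the $m$th coordinate of $b$. Suppose $a_1<\dots<a_k$ is
min-homogeneous, with $\chi(a_i,a_j)=(m_i,v_i)$ for $i<j$. The points
$a_{i+1},\dots,a_k$ agree in their first $m_i$ coordinates. Hence
$1\le m_1<\dots<m_{k-1}\le d=k-2$, which is impossible.

Proposition~\ref{prop:lower} now gives $e(n,k)>p^{k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}(c)]
The upper bound follows from (b). For the lower bound, list the endpoints and
corners of an arch in order, and let $V$ be the set of all coordinates in the
list. The \emph{shape} of the arch is obtained from the list by replacing each
coordinate by its rank in $V$. Stretching preserves shape.

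Let $\Gamma$ be the set of shapes of arches from $0$ to $n-1$, and let $\varphi$
assign to each arch its shape. Then condition (i) of Proposition~\ref{prop:lower}
holds for every $N$. An arch from $0$ to $n-1$ is determined by its shape and by
$V$, and $V$ contains $0$ and $n-1$. So $q=|\Gamma|\ge C_{n-2}/2^{n-2}$. Hence
there is an absolute constant $n_0$ such that $q\ge2^{n/2}$ for $n\ge n_0$.

Put $N=\lfloor q^{k/9}\rfloor$ and choose $\chi$ uniformly at random. A given
$k$-element set is min-homogeneous with probability
$q^{-\binom{k-1}2}\le q^{-k^2/9}$. Since $\binom Nk<q^{k^2/9}$, some $\chi$
satisfies (ii). Therefore $e(n,k)>q^{k/9}\ge2^{nk/18}$ for $n\ge n_0$. For the
finitely many $n<n_0$, use
\[
e(n,k)\ge e(2,k)\ge\max\{2,\,2^{k-1}/k^2\}. \qedhere
\]
\end{proof}

\section{The ordinals $\omega^\omega$ and $\omega^\omega+1$}

A family of finite increasing sequences of natural numbers is \emph{thin} if no
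member is a proper initial segment of another. We use the theorem of
Nash-Williams \cite{NW}: if a thin family is coloured with two colours, then
every infinite subset of $\omega$ has an infinite subset $H$ such that all
members of the family with entries in $H$ have the same colour. The codes below
are a version of Larson's interaction schemes \cite{Larson}, modified to record
the length of a node separately from the height of its tree.

\begin{proof}[Proof that $\Rcl(\omega^\omega,k)=\omega^\omega$]
Only the upper bound needs proof. Fix a $K_k$-free graph on $\omega^\omega$.
Every nonempty final segment of $\omega^\omega$ contains an interval of type
$\omega^m+1$ for each finite $m$. So Proposition~\ref{prop:upper} gives sets
$X_1<X_2<\cdots$, where $X_N$ is an independent closed copy of $\omega^N+1$.
Identify $X_N$ with $\{N\}\times\Tr_N$.

\smallskip\noindent\emph{Step 1: forms and codes.}
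Let $m\ge2$, $p=\lceil m/2\rceil$ and $q=\lfloor m/2\rfloor$. A pair of points
$(N,s),(M,t)$ has \emph{form $m$} if there are decompositions into blocks
$s=S_1\cdots S_p$ and $t=T_1\cdots T_q$ for which the sequence
\begin{equation}\label{eq:code}
(a_1,\dots,a_p,N)\;S_1\;(b_1,\dots,b_q,M)\;T_1\,S_2\,T_2\,S_3\cdots
\end{equation}
is strictly increasing. Here $a_i=|S_1\cdots S_i|$ and $b_i=|T_1\cdots T_i|$, and
the blocks alternate until all $m$ have been used. We call \eqref{eq:code} the
\emph{code} of the pair.

For fixed $m$, a code can be parsed from left to right. Its first $p$ entries are
the $a_i$. These locate the $b_i$, and together they determine all block lengths.
So a code determines its pair, and the codes of form $m$ make up a thin family.

\smallskip\noindent\emph{Step 2: for each $m\ge2$ and each infinite set $H$ of
positive integers, there are $k$ points all of whose pairs have form $m$ and
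codes with entries in $H$.}
We choose numbers from $H$, each above all earlier choices. For $v=1,\dots,k$ in
turn, choose $a^v_1<\dots<a^v_p<N^v$ and then a block $S^v_1$ of length $a^v_1$.
Next, in rounds $i=2,\dots,p$, choose blocks $S^v_i$ of length $a^v_i-a^v_{i-1}$.
In each round use the order $v=1,\dots,k$, except that for odd $m$ the last round
uses the order $v=k,\dots,1$.

Consider the points $(N^v,S^v_1\cdots S^v_p)$, and let $v<v'$. If $m=2p$, the
blocks of the two points alternate, and the pair has form $m$. If $m=2p-1$, then
$p\ge2$ and the last four blocks occur in the order
\[
S^v_{p-1}<S^{v'}_{p-1}<S^{v'}_p<S^v_p .
\]
Merging the middle two shows that the pair has form $m$. In both cases the
entries of the code lie in $H$.

\smallskip
Colour each code of form $m$ according to whether its pair is an edge. Apply the
Nash-Williams theorem for $m=2,3,\dots$ in turn, to obtain infinite homogeneous
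sets $H_2\supseteq H_3\supseteq\cdots$ of positive integers. Since the graph is
$K_k$-free, Step 2 shows that
\begin{equation}\label{eq:noedge}
\text{no pair of form $m$ whose code has entries in $H_m$ is an edge.}
\end{equation}

\smallskip\noindent\emph{Step 3: the independent set.}
For each $n\ge1$ we construct a system $Y_n$ of depth $n$ in some $X_{N_n}$. A
\emph{task} is a pair $(n,\nu)$, where $\nu$ is a sequence of natural numbers of
length at most $n$. List the tasks in order type $\omega$ so that $(n,\emptyset)$
precedes $(n+1,\emptyset)$, $(n,\nu)$ precedes $(n,\nu0)$, and $(n,\nu i)$
precedes $(n,\nu(i+1))$. This is possible because these rules force only
finitely many tasks to precede any given one.

At task $(n,\nu)$ we choose numbers from $H_{2n+2}$, each above all earlier
choices.
\begin{itemize}
\item If $\nu=\emptyset$, choose $\ell^n_0<\dots<\ell^n_n<N_n$, and then a block
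of length $\ell^n_0$. This block is the root $x^n_\emptyset$.
\item If $\nu=\mu i$, choose a block $B$ of length
$\ell^n_{|\nu|}-\ell^n_{|\mu|}$, and put $x^n_\nu=x^n_\mu B$.
\end{itemize}
Let $Y_n$ be the set of all points $(N_n,x^n_\nu)$. By
Lemma~\ref{lem:systems}(a), it is a closed copy of $\omega^n+1$. It is
independent because it lies in $X_{N_n}$. Since $Y_1<Y_2<\cdots$, the union
$Y=\bigcup_nY_n$ has order type $\omega^\omega$. Every proper initial segment of
$Y$ meets only finitely many of the closed sets $Y_n$, so $Y$ is closed in its
supremum.

It remains to consider $(N_n,s)\in Y_n$ and $(N_{n'},t)\in Y_{n'}$ with $n<n'$.
List the chosen blocks that make up $s$ and $t$ in increasing order, and merge
consecutive blocks belonging to the same node. The first block belongs to $s$,
and $s$ consists of at most $n+1$ chosen blocks. We therefore obtain an
alternating list $S_1<T_1<S_2<\cdots$ of $m$ blocks, where $2\le m\le2n+2$.

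The numbers $|S_1\cdots S_i|$ are among $\ell^n_0,\dots,\ell^n_n$, and the
numbers $|T_1\cdots T_i|$ are among $\ell^{n'}_0,\dots,\ell^{n'}_{n'}$. All of
$S_1$ was chosen before task $(n',\emptyset)$. Hence
\[
(\ell^n_0,\dots,\ell^n_n,N_n)<S_1<(\ell^{n'}_0,\dots,\ell^{n'}_{n'},N_{n'})<T_1 .
\]
So the pair has form $m$, and its code has entries in $H_{2n+2}\subseteq H_m$. By
\eqref{eq:noedge} it is not an edge. Thus $Y$ is independent.
\end{proof}

To add the top point we follow the approach of Caicedo and Hilton \cite{CH}, who
pass from $\omega^\beta$ to $\omega^\beta+1$ by means of cofinal copies. We use
the closed pigeonhole principle (\cite{Hilton}; see \cite[Theorem 3.2]{CH}). For
nonzero countable $\beta_1,\dots,\beta_r$, it says that
$\omega^{\beta_1\#\cdots\#\beta_r}+1$ is the least ordinal such that every
colouring of its points with colours $1,\dots,r$ has, for some $i$, a closed copy
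of $\omega^{\beta_i}+1$ in colour $i$. Here $\#$ is the natural sum.

\begin{proof}[Proof that
$\Rcl(\omega^\omega+1,k)=\omega^{\omega\cdot(k-1)}+1$]
Put $z=\omega^{\omega\cdot(k-1)}$. By the pigeonhole principle, the points of $z$
can be coloured with $k-1$ colours with no monochromatic closed copy of
$\omega^\omega+1$. Joining points of different colours gives the lower bound, as
in \cite[Proposition 3.1]{CH}.

We prove the upper bound by induction on $k$. The case $k=2$ is trivial. Let
$k\ge3$, and suppose that a $K_k$-free graph on $z+1$ has no independent closed
copy of $\omega^\omega+1$. The neighbourhood of the top point $z$ is
$K_{k-1}$-free. By induction, it contains no closed copy of
$\omega^{\omega\cdot(k-2)}+1$.

For each finite $m\ge1$, every nonempty final segment of $z$ contains an interval
of type $\omega^{\omega\cdot(k-2)+m}+1$. By the pigeonhole principle, this
interval contains a closed copy of $\omega^m+1$ consisting of non-neighbours of
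$z$. Choose such copies $Z_1<Z_2<\cdots$, one for each $m$, with union cofinal in
$z$. Their union $Z$ is a closed copy of $\omega^\omega$.

By the first part of the theorem, $Z$ contains an independent closed copy $Y$ of
$\omega^\omega$. Since $Y$ and $Z$ have the same order type, $Y$ is cofinal in
$Z$, and hence in $z$. So $Y\cup\{z\}$ is an independent closed copy of
$\omega^\omega+1$, a contradiction. This completes the proof of
Theorem~\ref{thm:chang}.
\end{proof}

\end{document}
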